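\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ORR}{\overline{\RR}}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\tr}{{\mathsf t}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\begin{document}
\title{A Short Proof of Dimension Reduction\\via Colour Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two matrices are partition equivalent if one can be reached from the other by
taking and undoing quotients by equitable partitions. The main theorem of
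Grohe, Kersting, Mladenov and Selman~\cite{gkms} says that if two linear
programs have partition equivalent matrices, then linear maps carry feasible
and optimal solutions between them in both directions.

We prove this theorem by one double count and one block multiplication. The
proof needs no separate reduction lemma and never interprets the intermediate
matrices as linear programs. It thereby avoids a step of the original proof
that turns out to be false.

The invariant behind the proof also characterises partition equivalence. As a
by-product, this relation is decidable in polynomial time, which answers a
question from~\cite{gkms}.
\end{abstract}

\section{Introduction}

Colour refinement sorts the rows and columns of a matrix into classes that
cannot be told apart by adding up entries. Grohe, Kersting, Mladenov and
Selman~\cite{gkms} showed that a linear program can be replaced by an
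equivalent one with a single variable or constraint for each class. Their main
theorem \cite[Theorem~7.2]{gkms} allows any sequence of such reductions and
their inverses, even through matrices that do not represent linear programs.
In this paper, we give a short proof of that theorem. It is contained in
Lemma~\ref{lem:av} and Theorem~\ref{theo:main} and uses no outside results.

\subsection*{Partition Equivalence of Matrices}

We use the definitions of~\cite{gkms}. Let $\ORR=\RR\cup\{\infty\}$ and
$A\in\ORR^{V\times W}$. Partitions $\CP$ of $V$ and $\CQ$ of $W$ cut $A$ into
blocks $P\times Q$. The pair $(\CP,\CQ)$ is \emph{equitable} if, within each
block, all rows have the same sum and all columns have the same sum. Its
\emph{factor matrix} is the $\CP\times\CQ$ matrix that records the common row
sum of each block. We write $A^1\approx A^2$ if $A^1$ and $A^2$ have a factor
matrix in common, up to renaming rows and columns. \emph{Partition
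equivalence} is the transitive closure $\approx^*$ of $\approx$. The partition
into singletons makes every matrix a factor of itself, so $A\approx B$ for
every factor matrix $B$ of $A$.

\subsection*{Application to Linear Programming}

The data $A\in\RR^{V\times W}$, $b\in\RR^V$, $c\in\RR^W$ of a linear program
are stored in the matrix
\begin{equation}\label{eq:tilde}
\tilde A=\begin{pmatrix}A&b\\c^\tr&\infty\end{pmatrix}.
\end{equation}
One rule suffices to move solutions along a chain of $\approx$-steps:
\emph{take the mean over a class, and copy it to the corresponding class of
the next matrix}. This rule commutes with multiplication by the matrices, and
that property survives composition. We only have to look at $A$, $b$ and $c$
at the two ends of the chain.

\begin{exa}
Here is a variant of \cite[Example~6.4]{gkms}:
\[
\tilde A^1=\begin{pmatrix}1&1&1\\2&0&1\\2&1&\infty\end{pmatrix}
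\;\approx\;
\left(\begin{array}{cc|c|c}
0&1&1&1\\1&0&1&1\\\hline 1&1&0&1\\\hline 1&1&1&\infty
\end{array}\right)
\;\approx\;
\begin{pmatrix}2&1\\3&\infty\end{pmatrix}=\tilde A^2.
\]
Both outer matrices are factors of the middle one. The left one comes from the
partition shown, and the right one from merging the first three rows and the
first three columns. The rule gives
\[
(x_1,x_2)\mapsto(x_1,x_1,x_2)\mapsto\tfrac13(2x_1+x_2)
\qquad\text{and}\qquad
y\mapsto(y,y,y)\mapsto(y,y).
\]
These maps translate between $\max\{2x_1+x_2\mid x_1+x_2\le1,\ 2x_1\le1\}$ and
$\max\{3y\mid 2y\le1\}$.
\end{exa}

\subsection*{Related Work}

Equitable partitions were used to compress linear programs by Mladenov, Ahmadi
and Kersting~\cite{mak}. The case of a single reduction is the Reduction Lemma
\cite[Lemma~7.1]{gkms}; a recent version of its proof appears in~\cite{hulst}.

The closest arguments to ours are those of Kayali and Suciu
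\cite[Section~4.1]{ks} and of Arvind, Fuhlbr\"uck, K\"obler and Verbitsky
\cite[Theorem~2.1]{afkv}. The former derive the preservation of the optimal
value under one reduction from two identities of the form $XA=BY$. The latter
transfer solutions between linear programs along pairs of nonnegative
matrices. The end of our proof of Theorem~\ref{theo:main} is this transfer
argument. Our double count is also known: it is applied to fractionally
isomorphic matrices in \cite[Theorem~5.8]{gkms}, and Can\c{c}ado and
Coutinho~\cite{cc} prove a normalised version of the resulting identity for
graphs.

What we add is an invariant, consisting of such identities in both directions
with transposed zero patterns, which lets these two arguments prove the whole
theorem. We know of no earlier treatment of arbitrary chains apart from the
original one, which we discuss in Section~\ref{sec:comp}.

Section~\ref{sec:conv} adapts the Perron--Frobenius argument from the theory
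of fractional isomorphism \cite{tin,rsu,god}. Related characterisations by
nonnegative matrices are known for weighted quotients of graphs~\cite{cc} and
for chains of relational structures~\cite{bd}.

\section{Preliminaries}

All index sets are finite and nonempty. As in~\cite{gkms}, we put
$a+\infty=\infty$ for $a\in\ORR$, $0\cdot\infty=0$, and $r\cdot\infty=\infty$
for real $r>0$. The associative and distributive laws then hold for
nonnegative real scalars. Hence a product of matrices may be bracketed freely
if one of them is over $\ORR$ and the others are real and nonnegative.

A real matrix is \emph{stochastic} if it is nonnegative and each row sums
to~$1$. We call nonnegative matrices $X,X'$ \emph{opposite} if
$X_{uv}>0\iff X'_{vu}>0$ for all $u,v$. If $X,X'$ are opposite and $S,S'$ are
opposite, then so are $SX$ and $X'S'$. Indeed, $(SX)_{uv}>0$ and
$(X'S')_{vu}>0$ both say that $S_{ut}>0$ and $X_{tv}>0$ for some $t$.

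\section{Links between Matrices}

A \emph{link}\footnote{The word is borrowed from the intertwining of Markov
chains~\cite{df}.} between $A^1\in\ORR^{V^1\times W^1}$ and
$A^2\in\ORR^{V^2\times W^2}$ consists of stochastic matrices
$X^j\in\QQ^{V^{3-j}\times V^j}$ and $Y^j\in\QQ^{W^{3-j}\times W^j}$ such that
$X^1,X^2$ are opposite, $Y^1,Y^2$ are opposite, and
\begin{equation}\label{eq:link}
X^jA^j=A^{3-j}Y^j\qquad\text{for }j=1,2.
\end{equation}

\begin{lem}[Averaging Lemma]\label{lem:av}
If $A^1\approx^*A^2$, then there is a link between $A^1$ and $A^2$.
\end{lem}

\begin{proof}
Suppose first that $A^1$ and $A^2$ have a common factor matrix $B$. Let
$P^j_s$ and $Q^j_t$ be the classes of $A^j$ belonging to row $s$ and column
$t$ of $B$. Put
\begin{equation}\label{eq:av}
X^j:=\frac1{|P^j_s|}\ \text{ on each }P^{3-j}_s\times P^j_s,
\qquad
Y^j:=\frac1{|Q^j_t|}\ \text{ on each }Q^{3-j}_t\times Q^j_t,
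\end{equation}
with zeros elsewhere. This gives two opposite pairs of rational stochastic
matrices. The block $P^j_s\times Q^j_t$ of $A^j$ has total $|P^j_s|B_{st}$,
and its $|Q^j_t|$ columns have equal sums. So for $v\in P^{3-j}_s$ and
$w\in Q^j_t$,
\begin{equation}\label{eq:count}
(X^jA^j)_{vw}
=\frac1{|P^j_s|}\sum_{v'\in P^j_s}A^j_{v'w}
=\frac{B_{st}}{|Q^j_t|}
=\frac1{|Q^j_t|}\sum_{w'\in Q^{3-j}_t}A^{3-j}_{vw'}
=(A^{3-j}Y^j)_{vw}.
\end{equation}

The general case follows because links compose. If $X^j,Y^j$ link $A^1$ with
$A^2$, and $S^j,T^j$ link $A^2$ with $A^3$, then
\[
S^1X^1A^1=S^1A^2Y^1=A^3T^1Y^1,\qquad X^2S^2A^3=X^2A^2T^2=A^1Y^2T^2,
\]
and the products are again rational, stochastic and opposite.
\end{proof}

\section{Transferring Solutions between Linear Programs}

As in~\cite{gkms}, the data $(A,b,c)$ may be read in three ways:
\[
(E)\ \ Ax=b,\qquad
(L)\ \ \min\{c^\tr x\mid Ax=b,\ x\ge0\},\qquad
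(D)\ \ \max\{c^\tr x\mid Ax\le b\}.
\]
Fix one of them. For $(E)$, ``feasible solution'' means solution, and there is
no claim about optimality.

\begin{theo}[{\cite[Theorem~7.2]{gkms}}]\label{theo:main}
For $j=1,2$, let $\tilde A^j$ be the matrix \eqref{eq:tilde} of
$A^j\in\RR^{V^j\times W^j}$, $b^j\in\RR^{V^j}$, $c^j\in\RR^{W^j}$. If
$\tilde A^1\approx^*\tilde A^2$, then there are stochastic matrices
$M^j\in\QQ^{W^{3-j}\times W^j}$ such that $x\mapsto M^jx$ maps feasible
solutions of problem $j$ to feasible solutions of problem $3-j$, preserves the
objective value, and maps optimal solutions to optimal solutions.
\end{theo}

\begin{proof}
Take any link between $\tilde A^1$ and $\tilde A^2$, and write $*$ for the
index of a last row or column. Consider the matrix
$X^j\tilde A^j=\tilde A^{3-j}Y^j$. The left-hand side is finite outside
column~$*$, and the right-hand side is finite outside row~$*$. Hence
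$X^j_{v*}=0$ for $v\ne*$, as otherwise the $(v,*)$-entry would be infinite.
Likewise $Y^j_{*w}=0$ for $w\ne*$, as otherwise the $(*,w)$-entry would be
infinite. This holds for both $j$. Since the pairs are opposite and
stochastic, we get
\[
X^j=\begin{pmatrix}N^j&0\\0&1\end{pmatrix},\qquad
Y^j=\begin{pmatrix}M^j&0\\0&1\end{pmatrix}
\]
with $N^j,M^j$ stochastic. The link equation now reads
\[
\begin{pmatrix}N^jA^j&N^jb^j\\(c^j)^\tr&\infty\end{pmatrix}
=\begin{pmatrix}A^{3-j}M^j&b^{3-j}\\(c^{3-j})^\tr M^j&\infty\end{pmatrix}.
\]
Thus for all $x\in\RR^{W^j}$,
\[
A^{3-j}M^jx-b^{3-j}=N^j(A^jx-b^j)
\qquad\text{and}\qquad
(c^{3-j})^\tr M^jx=(c^j)^\tr x.
\]
As $N^j$ and $M^j$ are nonnegative, $M^j$ preserves feasibility and the
objective value. So the two problems attain the same set of objective values,
and $M^j$ preserves optimality.
\end{proof}

The Reduction Lemma is a special case. In an equitable partition of
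$\tilde A$, the last row is alone in its class, being the only row with an
infinite sum, and the same goes for the last column. The factor matrix is
therefore the matrix $\tilde A'$ of a problem $(A',b',c')$. This problem has
one constraint for each remaining row class and one variable for each
remaining column class $Q$.

\begin{cor}[{\cite[Lemma~7.1]{gkms}}]\label{cor:red}
The maps $x\mapsto x'$ with $x'_Q=\frac1{|Q|}\sum_{w\in Q}x_w$, and
$x'\mapsto x$ with $x_w=x'_Q$ for $w\in Q$, preserve feasibility and
optimality between $(A,b,c)$ and $(A',b',c')$.
\end{cor}

\begin{proof}
Partition $\tilde A'$ into singletons and use the link \eqref{eq:av}. The two
maps are $M^1$ and $M^2$.
\end{proof}

For rational data, the reduction by the coarsest equitable partition takes
polynomial time, since colour refinement splits a class in every round but the
last. The quasilinear implementation in \cite[Section~3]{gkms} is a separate
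matter, which we neither use nor reprove.

\subsection{Comparison with Earlier Proofs}\label{sec:comp}

The proof in~\cite{gkms} has four stages. It first turns an equitable
partition into a fractional automorphism. It then proves the Reduction Lemma,
using four auxiliary matrix identities and checking feasibility and optimality
in each direction. Next, it joins two reductions through an isomorphism of
their factors. Finally, it converts every intermediate matrix of a chain into
the matrix of a linear program.

The arguments of \cite{afkv,ks} shorten the first two stages, and for a single
reduction our proof differs little from them. The saving is in the full
theorem. Equation~\eqref{eq:count} treats reduction, renaming and lifting at
once, and the fourth stage disappears.

That stage is also where the original proof has a gap. An intermediate matrix
$B$ may have several infinite entries. It is replaced by the matrix
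$\overline B$ obtained by averaging the rows that contain $\infty$ and adding
up the columns that contain $\infty$. The implication
$B\approx B'\Longrightarrow\overline B\approx\overline{B'}$ is then asserted
without proof. It is false.

\begin{exa}
Let
\[
B=\left(\begin{array}{cc|c|c}
1&1&1&1\\\hline 1&0&0&\infty\\0&1&0&\infty\\\hline 0&0&1&\infty
\end{array}\right),\qquad
B'=\begin{pmatrix}2&1&1\\1&0&\infty\\0&1&\infty\end{pmatrix}.
\]
The partition shown is equitable with factor $B'$, so $B\approx B'$. Another
factor of $B$ is
$\left(\begin{smallmatrix}3&1\\1&\infty\end{smallmatrix}\right)$, so this step
can occur in a chain between linear programs. However,
\[
\overline B=\begin{pmatrix}1&1&1&1\\ \frac13&\frac13&\frac13&\infty\end{pmatrix},
\qquad
\overline{B'}=\begin{pmatrix}2&1&1\\ \frac12&\frac12&\infty\end{pmatrix}.
\]
The corresponding programs $(L)$ have optimal values $1/3$ and $1/4$. By
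Theorem~\ref{theo:main}, the matrices $\overline B$ and $\overline{B'}$ are
not even partition equivalent.
\end{exa}

\section{From Links to Partitions}\label{sec:conv}

Nothing in this section is needed for Theorem~\ref{theo:main}. We recover the
correspondence between equitable partitions and fractional automorphisms, and
we show that the Averaging Lemma has a converse.

The \emph{arcs} of a square stochastic matrix $Z$ are the pairs $(u,v)$ with
$Z_{uv}>0$, and its \emph{components} are the strongly connected components of
this digraph. It is \emph{irreducible} if there is just one component. A
vector $g$ is \emph{stationary} if $g^\tr Z=g^\tr$. We write $\one$ for an
all-ones vector. The first part of the next lemma is classical.

\begin{lem}\label{lem:pf}
\leavevmode
\begin{enumerate}
\item An irreducible stochastic matrix has a positive stationary vector, which
can be chosen integral if the matrix is rational.
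\item Let $X,Y$ be irreducible stochastic matrices with positive real
stationary vectors $\mu,\nu$. If a matrix $B$ over $\ORR$ satisfies $XB=BY$,
then $B\one=\alpha\one$ and $\mu^\tr B=\beta\nu^\tr$ for some
$\alpha,\beta\in\ORR$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be irreducible and stochastic. If $f$ is real and $Zf=f$, then no arc
leaves the set on which $f$ is maximal, so $f$ is constant. Thus $Z-I$ has
corank one. The real stationary vectors are therefore the multiples of one
vector $g\ne0$, which we can take integral if $Z$ is rational. Entrywise,
$|g|^\tr Z\ge|g|^\tr$. Both sides have the same sum, so $|g|$ is stationary.
No arc leaves its support, so it is positive. This proves~(1).

For (2), we have $X(B\one)=BY\one=B\one$ and
$(\mu^\tr B)Y=\mu^\tr XB=\mu^\tr B$. If either vector has an infinite entry,
its equation and irreducibility make all its entries infinite. Otherwise the
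previous paragraph applies to it.
\end{proof}

\subsection{Fractional Automorphisms}

A matrix is \emph{doubly stochastic} if it and its transpose are stochastic. A
\emph{fractional automorphism} of $A$ is a pair of doubly stochastic matrices
$X,Y$ with $XA=AY$.

\begin{theo}[{\cite[Theorem~4.1]{gkms}}]
Let $A\in\RR^{V\times W}$.
\begin{enumerate}
\item The two matrices that average over the row classes and the column
classes of an equitable partition of $A$ form a fractional automorphism.
\item If $(X,Y)$ is a fractional automorphism of $A$, then the components of
$X$ and $Y$ form an equitable partition.
\end{enumerate}
\end{theo}

\begin{proof}
For (1), use \eqref{eq:count} with $A^1=A^2=A$ and the same partition twice.
The matrices \eqref{eq:av} are then symmetric, hence doubly stochastic.

For (2), suppose no arc of $X$ leaves a set $R$. Then the entries in
$R\times R$ sum to $|R|$, so no arc enters $R$. Taking for $R$ the set
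reachable from the head of an arc, we see that every arc lies within a
component. Thus $X$, and similarly $Y$, is block diagonal with irreducible
doubly stochastic blocks. Apply Lemma~\ref{lem:pf}(2) to each block of $A$,
with $\mu=\one$ and $\nu=\one$.
\end{proof}

\subsection{Deciding Partition Equivalence}

\begin{theo}\label{theo:char}
The following are equivalent for matrices $A^1,A^2$ over $\ORR$.
\begin{enumerate}
\item $A^1\approx^*A^2$.
\item There is a link between $A^1$ and $A^2$.
\item $A^1\approx\hat A^1\approx\hat A^2\approx A^2$ for some matrices
$\hat A^1,\hat A^2$.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma~\ref{lem:av}, only (2)$\implies$(3) needs proof. Take the index sets
of $A^1$ and $A^2$ to be disjoint, and put
\[
A=\begin{pmatrix}A^1&0\\0&A^2\end{pmatrix},\qquad
X=\begin{pmatrix}0&X^2\\X^1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&Y^2\\Y^1&0\end{pmatrix}.
\]
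Then $XA=AY$. In both $X$ and $Y$ the reverse of an arc is an arc, so they are
block diagonal with irreducible blocks. Every index has an arc to the other
side. Hence each component $P$ of $X$ meets both $V^1$ and $V^2$, and each
component $Q$ of $Y$ meets both $W^1$ and $W^2$. Applying Lemma~\ref{lem:pf}
blockwise gives positive integers $\mu_v,\nu_w$ and elements
$\alpha_{PQ},\beta_{PQ}$ of $\ORR$ with
\begin{equation}\label{eq:weights}
\sum_{w\in Q}A_{vw}=\alpha_{PQ}\quad(v\in P),\qquad
\sum_{v\in P}\mu_v\frac{A_{vw}}{\nu_w}=\beta_{PQ}\quad(w\in Q).
\end{equation}

Form $\hat A^j$ by replacing each entry $A^j_{vw}$ by a $\mu_v\times\nu_w$
block with constant entry $A^j_{vw}/\nu_w$. These blocks form an equitable
partition with factor $A^j$, so $A^j\approx\hat A^j$. Now group the rows and
columns of $\hat A^j$ by the components $P,Q$ they come from. By
\eqref{eq:weights}, the resulting blocks have row sums $\alpha_{PQ}$ and
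column sums $\beta_{PQ}$. So $(\alpha_{PQ})$ is a factor of both $\hat A^1$
and $\hat A^2$.
\end{proof}

The decidability of partition equivalence was left open in
\cite[Section~6.2]{gkms}. To settle it, we use Khachiyan's theorem~\cite{kha}
that linear programs with rational data can be solved in polynomial time.

\begin{cor}
Partition equivalence of matrices over $\QQ\cup\{\infty\}$ is decidable in
polynomial time.
\end{cor}

\begin{proof}
By Theorem~\ref{theo:char}, it suffices to search for a link. We regard its
entries as unknowns and call $X^1_{uv},X^2_{vu}$ \emph{mates}, and likewise
$Y^1_{uv},Y^2_{vu}$. We maintain a set $K$ of unknowns that vanish in every
link. It is closed under taking mates and is initially empty.

In each round, delete the terms with unknowns in $K$ from the scalar equations
of \eqref{eq:link}. Let $\Sigma$ consist of those equations whose remaining
coefficients are all finite, the conditions that the four matrices be
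stochastic, and the conditions $z=0$ for $z\in K$. Every link satisfies
$\Sigma$, so we reject if $\Sigma$ is infeasible. Otherwise we look for an
unknown $z\notin K$ such that
\begin{itemize}
\item[(a)] $z$ has coefficient $\infty$ in an equation whose other side has
only finite coefficients, or
\item[(b)] the maximum of $z$ subject to $\Sigma$ is $0$.
\end{itemize}
Such a $z$ vanishes in every link, and so does its mate. We add both to $K$
and repeat.

If there is no such $z$, we accept. To see that this is correct, choose for
each $z\notin K$ a rational solution of $\Sigma$ with $z>0$, and take the mean
of these solutions. It satisfies $\Sigma$ and is positive exactly outside $K$,
so the two pairs of matrices are opposite. Since (a) does not apply, each
equation omitted from $\Sigma$ reads $\infty=\infty$. Hence the mean is a
link.

Every round but the last enlarges $K$, and each round solves polynomially many
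linear programs of polynomial size.
\end{proof}

\section{Conclusions}

Dimension reduction by equitable partitions, for arbitrary chains of
reductions and their inverses, follows from the identity \eqref{eq:count}.
Keeping track of zero patterns is enough to separate constraints, right-hand
side and objective at the ends of a chain, and the resulting invariant
captures partition equivalence exactly. Our test for partition equivalence
solves linear programs with many more variables than the input has, so it is
not suited to preprocessing. We do not know whether there is a combinatorial
test whose cost is comparable to that of colour refinement.

\end{document}
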